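# One ghost for every $p$-group of order at least four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chebolu, Christensen and Mináč proved that $C_2$ and $C_3$ are the only non-trivial finite $p$-groups over which every map that vanishes in Tate cohomology factors through a projective. We give a short proof from the definitions. For all the other groups, a single formula defines a counterexample of rank one. It vanishes in Tate cohomology because its square is zero and the cohomology groups have dimension at most one. It does not factor through a projective because the sum of the group elements is not a commutator in the group algebra.

## 1. Introduction

Let $G$ be a finite group, $k$ a field of characteristic $p>0$, and $A=kG$. Modules are left $A$-modules of arbitrary dimension. A map is *stably trivial* if it factors through a projective module, and $\underline{\mathrm{Hom}}$ denotes maps modulo stably trivial maps. Write $\Omega M$ for the kernel of a surjection from a projective module onto $M$.

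The only fact from representation theory that we quote is that $\Omega$ is a well-defined $k$-linear self-equivalence of the stable module category [2]. This is what gives meaning to the Tate cohomology groups
$$\widehat H^i(G,M)=\underline{\mathrm{Hom}}(\Omega^ik,M),\qquad i\in\mathbb Z .$$
A *ghost* is a map that induces zero on $\widehat H^i(G,-)$ for every $i$.

**Theorem** (Chebolu–Christensen–Mináč [4]). *Let $G$ be a non-trivial finite $p$-group and $k$ a field of characteristic $p$. Every ghost between $kG$-modules is stably trivial if and only if $G$ is $C_2$ or $C_3$.*

### Earlier proofs

The main task is to find a stably non-trivial ghost when $|G|\ge4$.

The original proof [4] uses universal ghosts and the Krull–Schmidt theorem to reduce this to finding a non-projective indecomposable module that is not any $\Omega^ik$. It finds one using a congruence for the dimensions of syzygies, Jennings' formula, and a separate argument for the Klein four group.

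The simplest earlier proof I know is that of Benson, Chebolu, Christensen and Mináč [1], which also gives ghosts between finite-dimensional modules. It has five parts:

1. Induction from a subgroup preserves ghosts, by the Eckmann–Shapiro adjunction, and preserves stable non-triviality.
2. For a central element $g$, multiplication by $g-1$ is a ghost.
3. A $p$-group of order at least $4$ contains $C_p\times C_p$ or a cyclic group of order at least $4$.
4. An example for $C_p\times C_p$ is shown to be non-trivial by restriction to a subgroup.
5. A different example for cyclic groups is shown to be non-trivial using its projective cover.

Two later papers prove stronger results that imply the existence of these ghosts. Carlson, Chebolu and Mináč [3] treat the thick subcategory generated by $k$ for any finite group, using almost split sequences and support varieties. Christensen and Wang [5, §4.5] compute the ghost lengths of certain modules induced from cyclic normal subgroups of $p$-groups. They deduce lower bounds for the number of ghosts that can be composed non-trivially.

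### What is new

The contribution is the proof. We replace all five parts above by a direct verification of one formula.

**Proposition.** *Let $G$ be a finite group and let $c\in G$ be any element of order $p$. Assume that $p\ge5$ or that $p^2$ divides $|G|$. Put*
$$y=(c-1)^{\lceil p/2\rceil},\qquad \nu=\sum_{g\in G}g .$$
*Then*
$$\varphi\colon Ay\longrightarrow Ay,\qquad \varphi(ay)=a\nu\quad(a\in A)$$
*is a well-defined ghost and is not stably trivial.*

Every non-trivial finite $p$-group other than $C_2$ and $C_3$ satisfies the hypothesis. So the Proposition gives the "only if" half of the Theorem.

Its proof uses no induction or restriction functors, no exact triangles, and no structure theory of modules or of $p$-groups. In particular, $c$ need not be central. For the "if" half, [4] and [1] quote decomposition theorems for infinitely generated modules. We prove what is needed in one paragraph of linear algebra.

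Some ingredients have precedents. The module $Ay$ is induced from a cyclic subgroup, and such modules are used in [1] and [5]. As I recall it, the construction in [5] also uses their periodicity, with right multiplications by elements $g-1$ as the ghosts. When $c$ is central in a $p$-group, $\varphi$ is a linear combination of such maps. To my knowledge, the uniform argument below, by nilpotence and a commutator, has not been given before.

## 2. Proof of the Proposition

Put $C=\langle c\rangle$, $x=c-1$ and $z=x^{\lfloor p/2\rfloor}$. In characteristic $p$ we have
$$kC=k[x]/(x^p),\qquad x^{p-1}=1+c+\dots+c^{p-1},\qquad y^2=0,\qquad x\nu=0 .$$
In $kC$, the annihilator of $y$ is generated by $z$, and that of $z$ is generated by $y$. Since $A$ is a free right $kC$-module, we obtain exact sequences
$$0\to Az\to A\xrightarrow{\ \cdot y\ }Ay\to0,\qquad 0\to Ay\to A\xrightarrow{\ \cdot z\ }Az\to0. \tag{1}$$

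Let $t\in A$ be the sum of a set of representatives of the left cosets of $C$, and put $s=t\,x^{\lfloor p/2\rfloor-1}$. Then $\nu=tx^{p-1}=sy$ lies in $Ay$. If $ay=0$, then $a\in Az\subseteq Ax$, so $a\nu=0$. Thus $\varphi$ is a well-defined $A$-linear endomorphism of $Ay$.

**Step 1: $\varphi^2=0$.** We have $\varphi^2(y)=\varphi(sy)=s\nu$. If $p\ge5$, this is zero because $x\nu=0$. If $p\le3$, it equals $t\nu=[G:C]\,\nu$, which is zero because $p^2$ divides $|G|$.

**Step 2: $\varphi$ is a ghost.** By (1), $\Omega$ interchanges $Ay$ and $Az$. So for every $i\in\mathbb Z$,
$$\widehat H^i(G,Ay)\cong\underline{\mathrm{Hom}}\big(k,\Omega^{-i}(Ay)\big)\cong\underline{\mathrm{Hom}}(k,L),\qquad\text{where } L=Ay\text{ or }Az .$$
A map from $k$ to a left ideal of $A$ sends $1$ to a $G$-invariant element of $A$, that is, to a scalar multiple of $\nu$. Hence $\widehat H^i(G,Ay)$ has dimension at most one. A linear endomorphism of such a space with square zero is zero, so $\varphi$ is a ghost by Step 1.

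**Step 3: $\varphi$ is not stably trivial.** Suppose that $\varphi$ factors through a projective. Then it lifts along the surjection $\cdot y\colon A\to Ay$ to an $A$-linear map $\psi\colon Ay\to A$. The element $w=\psi(y)$ satisfies
$$wy=\varphi(y)=\nu,\qquad yw=\psi(y^2)=0 .$$
Write $w=\sum w_g\,g$ and $y=\sum y_g\,g$. The identity of $G$ has the same coefficient $\sum_g w_g\,y_{g^{-1}}$ in $wy$ and in $yw$. But its coefficient in $\nu$ is $1$, a contradiction. ∎

## 3. The groups $C_2$ and $C_3$

We need the Jordan form of a nilpotent operator. The familiar induction on the image, as in Filippov [6], works in any dimension.

**Lemma.** *Let $x$ be a linear operator on a vector space $V$, with $x^nV=0$. Then $V$ has a basis that is a disjoint union of chains $v,xv,\dots,x^{j-1}v$ with $x^jv=0$.*

*Proof.* Use induction on $n$, the case $n=0$ being trivial. By induction, $xV$ has such a basis. Lengthen each of its chains by placing in front an $x$-preimage of its first vector. The last vectors of these chains are linearly independent and lie in $\ker x$. Extend them to a basis of $\ker x$, and regard each added vector as a chain of length one. Now the last vectors of all the chains form a basis of $\ker x$, and $x$ maps the remaining vectors bijectively onto a basis of $xV$. So together they form a basis of $V$. ∎

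*Proof of the "if" half of the Theorem.* Let $G=\langle c\rangle$ have order $p\le3$, so that $A=k[x]/(x^p)$ with $x=c-1$. Let $f\colon M\to N$ be a ghost. By the Lemma, $M$ is a direct sum of modules $A/(x^j)$ with $1\le j\le p$. Since $p\le3$, each $j$ is $1$, $p-1$ or $p$. So each summand is isomorphic to $k$, to $Ax=\Omega k$, or to $A$.

The restriction of $f$ to each summand factors through a projective. For $A$ this is clear, and for $k$ and $\Omega k$ it is the definition of a ghost, applied to the inclusion of the summand. Hence $f$ factors through the direct sum of these projectives, which is projective. ∎

Together with the Proposition, this proves the Theorem.

## 4. Remarks

**The map in concrete terms.** For $p\le3$, the module $Ay$ is the permutation module $k[G/C]$, and $\varphi$ is the matrix all of whose entries are $1$. For $G=C_p$, the module is a Jordan block of size $\lfloor p/2\rfloor$, and $\varphi$ sends the first vector of the chain to the last. In general $\dim Ay=\lfloor p/2\rfloor\,[G:C]$. This equals $1$ exactly for $C_2$ and $C_3$, where the formula gives the identity map of $k$.

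**Finite-dimensional modules.** Since $Ay$ is finite-dimensional, the same argument proves the main theorem of [1]. That is, the Theorem remains true when only ghosts between finite-dimensional modules are considered.

**Other finite groups.** The Proposition applies unchanged to every finite group whose Sylow $p$-subgroups have order at least $4$. For groups that are not $p$-groups, we do not claim that $Ay$ lies in the thick subcategory generated by $k$, which is the additional requirement in [3].

## References

[1] D. J. Benson, S. K. Chebolu, J. D. Christensen and J. Mináč, *The generating hypothesis for the stable module category of a $p$-group*, J. Algebra **310** (2007), 428–433. arXiv:math/0611403.

[2] J. F. Carlson, *Modules and Group Algebras*, Lectures in Mathematics ETH Zürich, Birkhäuser, 1996.

[3] J. F. Carlson, S. K. Chebolu and J. Mináč, *Freyd's generating hypothesis with almost split sequences*, Proc. Amer. Math. Soc. **137** (2009), 2575–2580. arXiv:0806.2165.

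[4] S. K. Chebolu, J. D. Christensen and J. Mináč, *Groups which do not admit ghosts*, Proc. Amer. Math. Soc. **136** (2008), 1171–1179; corrigendum, ibid., 3727. arXiv:math/0610423.

[5] J. D. Christensen and G. Wang, *Ghost numbers of group algebras*, Algebr. Represent. Theory **18** (2015), 1–33. arXiv:1301.5740.

[6] A. F. Filippov, *A short proof of the theorem on reduction of a matrix to Jordan form*, Vestnik Moskov. Univ. Ser. I Mat. Meh. **26** (1971), no. 2, 18–19.
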